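\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{part}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Efficient Algorithms for Nearly Optimal Smooth Selection\\
with Targets of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\part{Introduction and Notation}

\section{Introduction}

The problem treated here descends from Whitney's extension theorem \cite{Wh}, by way of the work of Glaeser, Brudnyi, Shvartsman, Bierstone, Milman, Paw\l ucki, Fefferman, Klartag, Israel and Luli; references may be found in \cite{FIL}. One is given measurements with error bars, and one asks for the smoothest function compatible with them.

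Fix $m,n\ge1$. For $D\ge1$, the space $C^m(\R^n,\R^D)$ carries the norm
\[
\|F\|=\sup_{x\in\R^n}\max_{|\alpha|\le m}|\partial^\alpha F(x)|,
\]
where vectors of $\R^D$ are measured in the Euclidean norm. The letter $C$ stands for positive constants determined by $m$ and $n$. \textbf{They never depend on $D$.}

Suppose that $E\subset\R^n$ has $N\ge2$ points, and that a convex target $K(x)\subset\R^D$ is attached to each $x\in E$. A \textbf{selection} is an $F\in C^m(\R^n,\R^D)$ with $F(x)\in K(x)$ for every $x\in E$. Let $M_*$ be the infimum of the norms of the selections. We want to compute a selection of norm close to $M_*$.

When the targets are points, Fefferman and Klartag \cite{FK} come within a constant factor of $M_*$ in $O(N\log N)$ operations. For general targets, Fefferman and Guill\'en Pegueroles \cite{FG} turned the finiteness principle of \cite{FIL} into an algorithm, at the price of replacing each target by
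\[
(1+\tau)\blacklozenge K=K+\tfrac\tau2K-\tfrac\tau2K .
\]
Given $M$, their algorithm either certifies that no selection has norm at most $M$, or finds a selection of the enlarged targets of norm at most $C(m,n,D)M$. The work is $C(\tau,m,n,D)N\log N$. It uses $\tau$-nets in a space of polynomials in $n+D$ variables, so the last constant is a power of $1/\tau$ whose exponent grows with $D$.

Exact constraints have been handled, up to a constant factor in the norm, for scalar $C^2$ interpolation with restricted range \cite{JL,FJL} and for Lipschitz selection in the plane \cite{Sh}. For scalar interpolation, Fefferman reached the factor $1+\eps$ when whole jets are prescribed \cite{F1}, by a general linear program \cite{F2}, and with $C(\eps)N\log N$ work in $C^2(\R^2)$ \cite{F3}.

We improve the selection algorithm of \cite{FG} in three respects at once, keeping the order $N\log N$:
\begin{itemize}
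\item the work becomes polynomial in $D$;
\item the power of $1/\tau$ becomes $\log(1/\tau)$;
\item the factor $C(m,n,D)$ in the norm becomes $1+\eps$.
\end{itemize}
Finiteness principles are not suited to these goals. For Lipschitz selection on metric spaces they require subsets of $2^D$ points \cite{FS}, and with constant $1+\eps$ they fail already for scalar interpolation \cite{FK3}. We use none.

Targets will be handed to the algorithm in the following form.

\begin{definition}
A \textbf{centered descriptor of size $k$} for $K\subset\R^D$ consists of a point $o\in\R^D$, a linear map $B:\R^d\to\R^D$ with $0\le d\le k$, and at most $k$ vectors $a_i\in\R^d$, such that
\[
K=o+B\Lambda,\qquad \Lambda=\{z: a_i\cdot z\le1\text{ for all }i\},\qquad a_i\cdot z\ge-2^k\text{ on }\Lambda .
\]
We write $K[\lambda]=o+\lambda(K-o)$. Since $o\in K$, we have $K[1+\frac\tau2]\subset(1+\tau)\blacklozenge K$.
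\end{definition}

Every nonempty bounded polytope with $k$ constraints has a centered descriptor of size $k+D$, obtained from $k$ linear programs over that polytope alone (Lemma \ref{lem:center}). In the setting of \cite{FG}, where $k$ and $D$ are fixed, this takes $O(1)$ operations per target. Here is our main result.

\begin{theorem}[Selection Algorithm]\label{thm:main}
There is a deterministic algorithm with the following specification.

\textbf{Data:} $E$; centered descriptors of size $k$ for the $K(x)$; $M>0$; and $\eps,\tau\in(0,1)$.

\textbf{Result:} one of two outcomes.
\begin{itemize}
\item \textbf{Success:} a number $\hat M$, and a formula for a function $F$ together with its derivatives of order $\le m$ on $E$, such that $F(x)\in K(x)[1+\frac\tau2]$ for all $x\in E$, and
\[
\|F\|\le\hat M\le\min\{(1+\eps)M,\ (1+\eps)M_*+\tau M\}.
\]
\item \textbf{No go:} a guarantee that no selection has norm at most $M$.
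\end{itemize}
The number of operations is at most
\[
C\eps^{-C}(k+D)^{10}\,N\log(N/\tau),
\]
and the storage is at most $C\eps^{-C}(k+D)^{8}N$.
\end{theorem}

These bounds do not involve the geometry of $E$ or the eccentricity of the targets. The order $N\log N$ is optimal (Section \ref{sec:remarks}). Because $\tau$ enters only through a logarithm, we can afford to do without the enlargement.

\begin{theorem}[Exact Selection Algorithm]\label{thm:exact}
Let each $K(x)$ be a nonempty, possibly unbounded polyhedron given by at most $k$ inequalities. Let $\eps\in(0,1)$, and let $\delta\in(0,1]$ be a given lower bound for the distances between points of $E$. We can compute a selection $F$ and a number $\hat M$ with
\[
\|F\|\le\hat M\le(1+\eps)M_* .
\]
The work is at most $C\eps^{-C}(k+D)^{11}N\log(N/\delta)$ operations, plus $k+2D+1$ linear programs per target, each with at most $D+1$ unknowns and $k+2D$ constraints.
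\end{theorem}

Curved targets also admit bounds polynomial in $D$.

\begin{theorem}\label{thm:oracle}
Let $K(x)=o_x+B_x\Lambda_x$, where $o_x$ and the injective linear map $B_x$ are given. Suppose that $\Lambda_x$ is a closed convex set lying between the Euclidean balls of radii $1$ and $\kappa$ about $0$, and that an oracle returns nearest points in $\Lambda_x$. Given $M>0$ and $\eps,\tau\in(0,1)$, we can either guarantee that no selection has norm at most $M$, or compute $F$ with $\|F\|\le(1+\eps)M$ and $F(x)\in(1+\tau)\blacklozenge K(x)$ on $E$. This takes at most $C(\kappa D/\eps\tau)^CN\log N$ operations and oracle calls.
\end{theorem}

The proof of Theorem \ref{thm:main} has three ingredients:
\begin{itemize}
\item a linear program for small sets,
\item a tree of shells and portals, and
\item a Main Lemma on linear programs that live on a tree.
\end{itemize}

For a set of $s$ points we describe the $C^m$ norm, up to $1+\eps$, by a linear program of size polynomial in $sD/\eps$. For scalar functions, a linear program for the norm appears in \cite{F2}. We give a short proof valid for all $D$, using slowly varying cutoffs in the manner of the gentle partitions of unity of \cite{F1}.

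A large set is cut in two along a thin cubical shell that contains few data points. In the shell we put a net of auxiliary points, the portals, and we require the solutions on the two sides to have the same jets there. They can then be patched with almost no increase of the norm. Data points in the shell are passed to both sides, where they may receive different values. This does no harm, because patching takes convex combinations. Thus the two sides communicate through the portals alone. Repeating the construction, we get a tree whose leaves are small sets. The idea of portals is due to Arora \cite{Ar}, and separation by a sparse ring is standard in computational geometry; see \cite{HM}.

The outcome is a linear program with small separators. Dong, Lee and Ye \cite{DLY} solve programs of small treewidth in nearly linear time. Their method is randomized, loses powers of $\log N$, and depends on a ratio of outer and inner radii. Our Main Lemma avoids these losses. Like \cite{DLY}, it combines nested dissection \cite{LRT} with an interior point method whose iterate is stored implicitly. Updating the weights lazily goes back to Karmarkar \cite{Ka}, dyadic schedules for such updates appear in \cite{LV}, and potentials involving negative powers appear in \cite{PRT}. We prove the Main Lemma from scratch.

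Two limitations should be noted. We treat constraints on values, not the general blob fields of \cite{FG}. Also, we do not know whether $\delta$ can be removed from Theorem \ref{thm:exact} while keeping the work polynomial in $D$ and of order $N\log N$.

\section{Notation and Preliminaries}

Our computer stores exact real numbers. An arithmetic operation, a comparison or a memory access costs one unit. We never take the integer part of an input number in unit time. We use the fact that the $j$-th smallest of $s$ numbers can be found in $O(s)$ operations \cite{BFPRT}.

For points of $\R^n$, $|x-y|$ denotes the \emph{maximum} norm, and $Q(x,r)=\{y:|y-x|\le r\}$. All other vectors carry the Euclidean norm. The jet $J_xF$ is the Taylor polynomial of degree $m-1$ at $x$. Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
|\partial^\alpha(F-J_xF)(y)|\le C\|F\|\,|y-x|^{m-|\alpha|}\qquad(|\alpha|\le m).
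\end{equation}

Fix an even $\theta_0\in C^m(\R)$ with values in $[0,1]$, equal to $1$ on $[0,1]$, to a polynomial on $[1,2]$, and to $0$ on $[2,\infty)$. Put $\theta_{x,r}(y)=\prod_i\theta_0((y_i-x_i)/r)$.

Trees are drawn with the root on top. A \textbf{path} starts at the root and goes down. An \textbf{antichain} is a set of nodes none of which lies below another.

\begin{lemma}\label{lem:patch}
Let $\chi\in C^m(\R^n)$ take values in $[0,1]$, let $\|F\|\le M$, and let $G$ be locally $C^m$. Assume that $|\partial^\alpha G|\le(1+\eta)M$ on $\operatorname{supp}\chi$ for $|\alpha|\le m$, and that
\[
|\partial^\beta\chi|\,|\partial^\gamma(F-G)|\le\eta M\qquad(\beta\ne0,\ |\beta|+|\gamma|\le m).
\]
Then $\|\chi G+(1-\chi)F\|\le(1+C\eta)M$.
\end{lemma}

\begin{proof}
By Leibniz's rule, the derivative of order $\alpha$ is $\chi\partial^\alpha G+(1-\chi)\partial^\alpha F$ plus the terms $\binom\alpha\beta\partial^\beta\chi\,\partial^{\alpha-\beta}(G-F)$ with $0\neq\beta\le\alpha$.
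\end{proof}

\part{Convex Sets}

\section{Centered Descriptors}

The slack of an inequality $\xi\cdot v\le b$ at $v$ is $b-\xi\cdot v$.

\begin{lemma}\label{lem:center}
Let $K=\{v\in\R^D:\xi_i\cdot v\le b_i,\ 1\le i\le k\}$ be nonempty and bounded. After minimizing each $\xi_i\cdot v$ over $K$, we can compute a centered descriptor of size $k+D$ in $C(k+D)^3$ operations.
\end{lemma}

\begin{proof}
Let $o$ be the average of the $k$ minimizers, and let $u_i$ be the largest slack of the $i$-th inequality on $K$. Its slack at $o$ is at least $u_i/k$. The inequalities with $u_i=0$ are equalities on $K$. Let $B$ parametrize the common kernel of the corresponding $\xi_i$. For the other $i$, put $a_i=B^{\mathsf T}\xi_i/(b_i-\xi_i\cdot o)$. Then $K=o+B\Lambda$. On $\Lambda$, the number $1-a_i\cdot z$ is the ratio of the slacks at $o+Bz$ and at $o$, so it is at most $k$.
\end{proof}

\begin{lemma}\label{lem:ball}
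For $0<\eps<1$ we can write down a centered descriptor of size $CD^2/\eps$, with $o=0$, for a set $B_0\Lambda_0\subset\R^D$ lying between the balls of radii $1$ and $1+\eps$ about $0$.
\end{lemma}

\begin{proof}
Let $q=\lceil D/\eps\rceil$. Consider the polytope of all $(v,\zeta)\in\R^{2D}$ such that
\[
|v_i|\le1,\qquad \sum_i\zeta_i\le1,\qquad \zeta_i\ge2tv_i-t^2\quad(t\in q^{-1}\mathbb Z\cap[-1,1]).
\]
If $|v|\le1$, we may take $\zeta_i=v_i^2$. Conversely, the inequalities give $\zeta_i\ge v_i^2-q^{-2}$, hence $|v|^2\le1+\eps$.

On the polytope $0\le\zeta_i\le1$, so all slacks are at most $4$. At the point $v=0$, $\zeta_i=1/(2D)$, all slacks are at least $1/(2D)$. Take this point as origin, divide each inequality by its slack there, and let $B_0$ be the projection onto $v$. Then $a_i\cdot z\ge-8D$ on $\Lambda_0$.
\end{proof}

\part{Shells and Portals}

\section{Small Sets}

\begin{lemma}\label{lem:small}
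Let $S\subset\R^n$ have $s\ge1$ points, and let $0<\eps<1$. In $(Cs/\eps)^C$ operations we can construct a nonempty finite set $Y\subset\R^n$ and a finite list of functions $\phi_j\in C^m(\R^n)$, whose derivatives of order $\le m$ can be evaluated at any point in $(Cs/\eps)^C$ operations. The space $\X=\{\sum_j\phi_jv_j:v_j\in\R^D\}$ has the following properties.
\begin{itemize}
\item[(I)] For each $F\in C^m(\R^n,\R^D)$ there is $\tilde F\in\X$ with the same jets on $S$ and with $\|\tilde F\|\le(1+\eps)\|F\|$.
\item[(II)] Each $G\in\X$ satisfies $\|G\|\le(1+\eps)\max\{|\partial^\alpha G(y)|:y\in Y,\ |\alpha|\le m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\lceil C_0s^2/\eps\rceil$ with $C_0$ large, and let $d=A^{2m+4}$. For $x\in S$, let $\mathcal D_x$ consist of $1$ and the distances from $x$ to the other points of $S$. We define cutoffs $\chi$ of three types, depending only on $S$ and $\eps$. With each of them comes an operation
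\begin{equation}\label{op}
F\mapsto\chi P+(1-\chi)F,
\end{equation}
where $P$ is a polynomial that depends on $F$. Each operation will preserve the jets on $S$.

\emph{Type 1.} For $x\in S$ and $\lambda\in\mathcal D_x$, put
\[
\omega_{x,\lambda}=\frac1A\sum_{j=A+1}^{2A}\bigl(\theta_{x,2^j\lambda}-\theta_{x,2^{-j}\lambda}\bigr),\qquad
\chi_x=\theta_{x,1}\prod_{\lambda\in\mathcal D_x}(1-\omega_{x,\lambda}).
\]
We have $0\le\omega_{x,\lambda}\le1$, with $\omega_{x,\lambda}(y)=1$ if $2^{-A}\lambda\le|y-x|\le2^A\lambda$, and $\omega_{x,\lambda}(y)=0$ unless
\begin{equation}\label{annulus}
2^{-2A}\lambda<|y-x|<2^{2A+1}\lambda .
\end{equation}
Hence $\chi_x$ equals $1$ near $x$, vanishes near the rest of $S$, and is supported in $Q(x,2^{-A})$.

At any point, at most one of the cutoffs in the sum has a nonzero derivative. Since $\#\mathcal D_x\le s\le A$, it follows that
\[
|\partial^\beta\chi_x(y)|\le C(s/A)|y-x|^{-|\beta|}\qquad(1\le|\beta|\le m).
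\]
Take $P=J_xF$. On $Q(x,2^{-A})$ its derivatives are at most $(1+C2^{-A})\|F\|$. By \eqref{taylor} and Lemma \ref{lem:patch}, operation \eqref{op} multiplies the norm by at most $1+Cs/A$.

\emph{Type 2.} Let $x\in S$, $\lambda\in\mathcal D_x$, and $r=2^j\lambda\le2A$ with $j$ an integer, $|j|\le2A$. For each $\zeta\in(x+\frac r8\mathbb Z^n)\cap Q(x,3r)$ with $\dist(\zeta,S)\ge r/2$, take the cutoff $\theta_{\zeta,r/8}$. It is supported in $Q=Q(\zeta,r/4)$, which misses $S$. There are at most $Cs^2A$ such cutoffs.

Let $\mathcal B$ be the Bernstein operator on $Q$ of degree $d$ in each variable. For $|\alpha|\le m$ and $y\in Q$,
\begin{equation}\label{bern}
\partial^\alpha\mathcal BG(y)=c_\alpha\,\mathbb E\,\partial^\alpha G(Z),\qquad 1-C/d\le c_\alpha\le1,
\end{equation}
where $Z$ is a random point of $Q$ with $\mathbb E|Z-y|\le Crd^{-1/2}$. Indeed, on $[0,1]$ the usual formula for the $a$-th derivative of a Bernstein polynomial in terms of finite differences is \eqref{bern} with $c_a=d!/((d-a)!\,d^a)$. There $dZ$ is a binomial variable with parameters $(d-a,y)$ plus $a$ independent variables uniform on $[0,1]$. The general case follows by taking products and rescaling.

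Take $P=J_\zeta F+\mathcal B(F-J_\zeta F)$. By \eqref{bern} and \eqref{taylor}, on $Q$ we have
\begin{align*}
|\partial^\alpha P|&\le\|F\| &&(|\alpha|=m),\\
|\partial^\alpha(P-F)|&\le Cd^{-1/2}r^{m-|\alpha|}\|F\| &&(|\alpha|<m).
\end{align*}
As $r\le2A$, Lemma \ref{lem:patch} shows that \eqref{op} multiplies the norm by at most $1+CA^md^{-1/2}=1+CA^{-2}$.

\emph{Type 3.} There is one cutoff, $\chi_\infty=\prod_{x\in S}(1-\theta_{x,A})$, and we take $P=0$. This cutoff vanishes near $S$, and its derivatives of orders $1$ to $m$ are at most $Cs/A$. So the norm is multiplied by at most $1+Cs/A$.

\medskip
We claim that at each $y\in\R^n$ one of our cutoffs equals $1$. Let $x\in S$ be nearest to $y$. If $|y-x|\ge2A$, then $\chi_\infty(y)=1$. Suppose that $|y-x|<2A$ and $\chi_x(y)\ne1$. Then either $|y-x|>1$, or some $\omega_{x,\lambda}(y)$ is nonzero. In both cases \eqref{annulus} holds for some $\lambda\in\mathcal D_x$. Thus $r\le|y-x|<2r$ for some $r=2^j\lambda$ with $|j|\le2A$. A point $\zeta\in x+\frac r8\mathbb Z^n$ within $r/8$ of $y$ then gives a cutoff of Type 2 that equals $1$ at $y$.

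List the cutoffs as $\chi_1,\chi_2,\dots$, and put $\psi_i=\chi_i\prod_{i'>i}(1-\chi_{i'})$. Apply the operations \eqref{op} to $F$ one after another. By the claim, $\prod_i(1-\chi_i)=0$, so the result has the form $\tilde F=\sum_i\psi_iP_i$. Its norm is at most $\exp(Cs^2/A)\|F\|\le(1+\eps)\|F\|$. This proves (I), if we let the $\phi_j$ be the products of the $\psi_i$ of Types 1 and 2 with the monomials of degree at most $d$ in each variable.

For (II), draw the hyperplanes $y_i=x_i\pm r$ and $y_i=x_i\pm2r$ for each of the at most $CA^2$ functions $\theta_{x,r}$ used above. They cut $\R^n$ into at most $CA^{2n}$ boxes. A function $G\in\X$ vanishes on the unbounded boxes. On each bounded box it is a polynomial of degree at most $e=d+CA^2$ in each variable.

By Markov's inequality, a real polynomial $q$ of that degree on $[0,1]^n$ satisfies $|\partial_iq|\le2e^2\sup|q|$. So its maximum modulus on a grid of mesh at most $\eps/(4ne^2)$ is at least $(1-\eps/2)\sup|q|$. Let $Y$ consist of the affine images of such a grid in all the bounded boxes. Applying this to $v\cdot\partial^\alpha G$, for all unit vectors $v\in\R^D$, we obtain (II).
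\end{proof}

\section{Finding a Shell}

Put $\nu=30n+16$.

\begin{lemma}\label{lem:shell}
Let $\Pi\subset S\subset\R^n$, with $\#S=s\ge4$ and $\#\Pi=b$. Let $T$ be the largest power of two with $T^\nu\le s$. In $Cs$ operations we can find $z\in\R^n$, numbers $r_1,\ell>0$, and a finite set $G$, such that the regions
\[
V'=\{|x-z|<r_1+\ell\},\qquad V''=\{|x-z|>r_1\},\qquad\Sigma=V'\cap V''
\]
have the following properties.
\begin{itemize}
\item[(A)] Each of $V',V''$ contains at most $(1-\frac1{4n})s$ points of $S$.
\item[(B)] The shell $\Sigma$ contains at most $2s/T$ points of $S$ and at most $2b/T$ points of $\Pi$.
\item[(C)] $G\subset\Sigma\setminus S$, $\#G\le(4T^2)^n$, and each point of $\Sigma$ is within $\ell/T$ of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=\lceil s/4n\rceil$. Let $a_i^-$ and $a_i^+$ be the $q$-th smallest and the $q$-th largest of the $i$-th coordinates of the points of $S$. The box $\prod_i[a_i^-,a_i^+]$ contains more than $s/2$ of the points, so its longest side has length $2r>0$. Bisect that side. One closed half of the box contains at least $s/4$ points. Say the side is the first one and this is the lower half.

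Let $z$ be the center of the face $x_1=a_1^-$. Then $Q(z,r)$ contains the lower half, while $\{|x-z|<2r\}$ misses the $q$ or more points with $x_1\ge a_1^+$. Hence (A) holds whenever $r\le r_1<r_1+\ell\le2r$.

Give each point of $S$ the weight $1/s$, and give each point of $\Pi$ an additional weight $1/b$. The total weight is at most $2$. Bisect the interval of radii $(r,2r)$ a total of $\log_2T$ times, always keeping the open half whose shell is lighter. After $j$ bisections the weight is at most $2^{1-j}$, so at most $2^{1-j}s$ points remain to be examined. With work $Cs$ we reach an interval $(r_1,r_1+\ell)$, with $\ell=r/T$, that satisfies (B).

The closure of $\Sigma$ is a union of at most $(4T^2)^n$ cells of the lattice $z+(\ell/T)\mathbb Z^n$. Sort the first coordinates of their centers and of the points of $S\cap\Sigma$. This costs $C(s/T)\log s\le Cs$. Let $3\xi$ be the least of $\ell/T$ and the positive gaps in the sorted list. Moving each center by $\xi$ in the first coordinate gives a set $G$ as in (C).
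\end{proof}

\section{The Tree}\label{sec:tree}

Fix $0<\eps<1$, and put $s_0=(C_1/\eps)^\nu$ with $C_1$ a large constant. Each node $u$ of our tree carries two disjoint finite sets: the data points $E_u\subset E$ and the \textbf{portals} $\Pi_u\subset\R^n$. We write $S_u=E_u\cup\Pi_u$, $s_u=\#S_u$ and $b_u=\#\Pi_u$. The root carries $E$ and has no portals.

If $s_u\le s_0$, then $u$ is a leaf, and we put $G_u=\emptyset$. Otherwise we apply Lemma \ref{lem:shell} to $\Pi_u\subset S_u$, obtaining $T_u,G_u,V',V''$. We give $u$ two children $u',u''$, with
\[
E_{u'}=E_u\cap V',\qquad\Pi_{u'}=(\Pi_u\cap V')\cup G_u,
\]
and likewise for $u''$ and $V''$. Portals created at different nodes are regarded as different, even if they occupy the same position.

Write $g_u=\#G_u$. Since $g_u\le Cs_u/T_u$ and $T_u\ge s_u^{1/\nu}/2\ge C_1/2$, both children have at most $(1-\frac1{8n})s_u$ points. Sizes therefore decrease geometrically, and over the non-leaf nodes of any path we have
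\begin{equation}\label{pathsum}
\sum_u1/T_u\le Cs_0^{-1/\nu}=C\eps/C_1,
\end{equation}
with $C$ independent of $C_1$.

\begin{lemma}\label{lem:count}
The tree has at most $CN$ nodes, and $\sum_us_u\le CN\log N$. In particular it is built in $CN\log N$ operations. If $U$ is a union of $h$ paths, then
\[
\sum_{u\in U}(1+b_u+g_u)^3\le CN^{1/4}h^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $\Phi_u=s_u+b_u^{15}$. Consider a non-leaf node, and drop its subscript. By (B), its children satisfy
\[
s'+s''\le s+2s/T+2g\le(1+C/T)s,\qquad b'+b''\le b+2b/T+2g .
\]
If $g\le b/T$, then $(b'+b'')^{15}\le(1+C/T)b^{15}$. Otherwise
\[
(b'+b'')^{15}\le(5Tg)^{15}\le CT^{30n+15}\le Cs/T .
\]
In both cases $\Phi_{u'}+\Phi_{u''}\le(1+C/T_u)\Phi_u$. By induction and \eqref{pathsum}, every antichain $\A$ satisfies $\sum_{u\in\A}\Phi_u\le2N$.

For $0\le j\le\log_2N$, let $\mathcal C_j$ be the set of nodes with $2^j\le s_u<2^{j+1}$. A path meets $\mathcal C_j$ at most $C$ times, so $\mathcal C_j$ is a union of $C$ antichains. Thus $\sum_{\mathcal C_j}\Phi_u\le CN$ and $\#\mathcal C_j\le CN2^{-j}$. This gives the first assertions.

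Finally, $g_u^{15}\le Cs_u$, so $(1+b_u+g_u)^3\le C\Phi_u^{1/5}$. By H\"older's inequality,
\[
\sum_{u\in U\cap\mathcal C_j}\Phi_u^{1/5}\le C\min(h,N2^{-j})^{4/5}N^{1/5}\le Ch^{3/4}N^{1/4}2^{-j/20}.
\]
Now sum over $j$.
\end{proof}

\section{Patching}

Suppose that a function $F_u$ is given at each leaf. At a non-leaf node with shell parameters $z,r_1,\ell$, define
\begin{equation}\label{glue}
F_u=\chi_uF_{u'}+(1-\chi_u)F_{u''},\qquad
\chi_u(x)=\prod_i\theta_0\Bigl(\frac{3(|x_i-z_i|-r_1)_+}{\ell}\Bigr).
\end{equation}
Let $F$ be the function so obtained at the root.

\begin{lemma}\label{lem:glue}
Let a polynomial $P_p$ be attached to each portal $p$. Assume that for every leaf $u$ we have $\|F_u\|\le M$ and $J_pF_u=P_p$ for all $p\in\Pi_u$. Then $\|F\|\le(1+\eps)M$. Moreover, for $x\in E$, the value $F(x)$ is a convex combination of the values $F_u(x)$ at the leaves $u$ with $x\in E_u$.
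\end{lemma}

\begin{proof}
The cutoff $\chi_u$ equals $1$ near each point outside $V''$, and $0$ near each point outside $V'$. Points of $S_u$ in the shell belong to both children. By induction from the leaves, it follows that $J_pF_u=P_p$ for every node $u$ and every $p\in\Pi_u$. The statement on convex combinations follows in the same way.

Suppose that $\|F_{u'}\|,\|F_{u''}\|\le M'$. These two functions have the same jets on $G_u$. Let $\beta\ne0$ and $|\beta|+|\gamma|\le m$. By (C) and \eqref{taylor}, on the shell we have
\[
|\partial^\gamma(F_{u'}-F_{u''})|\le CM'\min\{1,(\ell/T_u)^{m-|\gamma|}\}\le CM'(\ell/T_u)^{|\beta|}.
\]
Also, $\partial^\beta\chi_u$ is supported in the shell and bounded by $C\ell^{-|\beta|}$. Lemma \ref{lem:patch} gives $\|F_u\|\le(1+C/T_u)M'$. The bound on $\|F\|$ now follows from \eqref{pathsum}, provided $C_1$ is large enough.
\end{proof}

\part{The Main Lemma}

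This part concerns linear programming only. Its notation is independent of that used above, and its constants are absolute.

\section{Statement of the Main Lemma}

A \textbf{tree system} is a finite rooted tree, in which each node has two children or none, together with the following data.
\begin{itemize}
\item Each node $u$ has a list $z_u$ of its own real unknowns, and a list $p_u$ of inherited unknowns.
\item The root inherits nothing. If $v$ is a child of $u$, then $p_v$ is a sublist of $(p_u,z_u)$.
\item Each leaf $u$ has one or more \textbf{residuals}, which are affine functions of $(p_u,z_u)$.
\end{itemize}
The \textbf{width} $w_u$ is one more than the total number of unknowns (own and inherited) and residuals at $u$. Let $r_1,\dots,r_R$ be all the residuals, and let $\rho_*$ be the minimum of $\max_i|r_i|$ over all values of the unknowns.

\begin{mainlemma}
Suppose that
\begin{equation}\label{cost}
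\sum_{u\in U}w_u^3\le\Omega\,(h/R)^{3/4}\quad\text{whenever $U$ is a union of $h$ paths.}
\end{equation}
Given $0<\eta<1$, we can compute values of the unknowns for which
\[
\max_i|r_i|\le(1+\eta)\rho_* .
\]
The algorithm is deterministic. It uses at most $C\Omega\log(2R/\eta)$ operations and $C\Omega$ storage.
\end{mainlemma}

The whole tree is a union of at most $R$ paths, so \eqref{cost} gives $\sum_uw_u^3\le\Omega$.

\section{Setup}

Add an unknown $t$ at the root, inherited by all other nodes. Put $L=2R$ and
\[
s=(t-r_1,\dots,t-r_R,\ t+r_1,\dots,t+r_R)\in\R^L .
\]
As the unknowns vary, $s$ ranges over a translate $\mathcal S$ of a linear subspace $\V$. If $\mathbf1$ is the vector of ones, then $\mathbf1\cdot s=Lt$. Let $I_u\subset\{1,\dots,L\}$ be the set of coordinates belonging to leaves at or below $u$.

A \textbf{state with parameter $\beta>0$} is a pair of vectors $s\in\mathcal S$, $y\in\beta\mathbf1+\V^\perp$ with positive entries. Its potential is
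\[
\Psi=\sum_i(\mu_i+\mu_i^{-1}),\qquad\mu_i=s_iy_i .
\]

\begin{lemma}[Recentering Lemma]\label{lem:recenter}
From a state with $\Psi\le40L$ we can compute, in $C\Omega$ operations, a state with the same parameter and with $\Psi\le20L$.
\end{lemma}

The next three sections prove this lemma. We fix a small absolute constant $\gamma>0$. Let $H$ be the least integer with $2^{3H}\ge L^2$, so that
\begin{equation}\label{H}
L\le2^{3H/2}\le3L .
\end{equation}

\section{A Single Step}

Besides the current state $(s,y)$, we keep positive vectors $\bar s,\bar y$ such that
\begin{equation}\label{close}
|s_i-\bar s_i|\le2\gamma\bar s_i,\qquad|y_i-\bar y_i|\le2\gamma\bar y_i .
\end{equation}
Put $\bar\mu_i=\bar s_i\bar y_i$, $g_i=1-\bar\mu_i^{-2}$, and
\[
G=\sum_i\bar\mu_ig_i^2,\qquad G'=\sum_i\bigl(\bar\mu_i+2\bar\mu_i^{-1}+\bar\mu_i^{-3}\bigr).
\]
Since $6\mu^{-1}-\mu^{-3}<6$ for $\mu>0$, we have
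\begin{equation}\label{GG}
G'\le2G+6L .
\end{equation}

For a displacement $\Delta=(\Delta s,\Delta y)$, write $a_i=\Delta s_i/\bar s_i$ and $b_i=\Delta y_i/\bar y_i$. Its \textbf{energy} and its \textbf{size} at a node $u$ are
\[
\mathcal E_u=\sum_{i\in I_u}\bar\mu_i(a_i^2+b_i^2),\qquad
|\Delta|_u=\Bigl(\mathcal E_u\big/\min_{i\in I_u}\bar\mu_i\Bigr)^{1/2}.
\]
The size is a norm on displacements restricted to $I_u$. It dominates $|a_i|$ and $|b_i|$ for all $i\in I_u$.

Let $\lambda=0$ if $G\le6L$, and let $\lambda=\gamma2^{-H}L/G$ otherwise. The \textbf{step} is the displacement defined as follows:
\begin{equation}\label{step}
\Delta s\in\V\text{ minimizes }\sum_i\bar\mu_i(a_i+\lambda g_i)^2,\qquad b_i=-a_i-\lambda g_i .
\end{equation}

\begin{lemma}\label{lem:step}
Assume \eqref{close}. The step $\Delta$ has the following properties.
\begin{itemize}
\item[(I)] $\sum_{u\in\A}|\Delta|_u^{3/2}\le\gamma^{3/2}$ for every antichain $\A$.
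\item[(II)] $(s,y)+\Delta$ is a state with the same parameter.
\item[(III)] Either $\Delta=0$ and $\Psi\le20L$, or the step lowers $\Psi$ by at least $\gamma2^{-H}L/2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G\le6L$, then $\Delta=0$. By \eqref{close} and \eqref{GG}, we have $\Psi\le(1-2\gamma)^{-2}G'\le20L$. From now on assume that $G>6L$, so that $G'\le3G$.

The first-order condition in \eqref{step} reads $\sum_i\bar\mu_ib_iv_i/\bar s_i=0$ for all $v\in\V$. This says that $\Delta y\in\V^\perp$. Taking $v=\Delta s$, we get $\sum\bar\mu_ia_ib_i=0$, and so
\[
\sum_i\bar\mu_i(a_i^2+b_i^2)=\lambda^2G .
\]
The sets $I_u$ for $u\in\A$ are disjoint. By H\"older's inequality and \eqref{H},
\begin{align*}
\sum_{u\in\A}|\Delta|_u^{3/2}
&\le(\lambda^2G)^{3/4}\Bigl(\sum_i\bar\mu_i^{-3}\Bigr)^{1/4}\le3^{1/4}\lambda^{3/2}G\\
&\le3^{1/4}\gamma^{3/2}(L/G)^{1/2}\le\gamma^{3/2}.
\end{align*}
This is (I). Taking $\A$ to consist of the root, we see that $|a_i|,|b_i|\le\gamma$. Along the segment from $(s,y)$ to $(s,y)+\Delta$, then, \eqref{close} holds with $3\gamma$ in place of $2\gamma$. In particular all entries stay positive, which proves (II).

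The derivative of $\Psi$ along that segment is
\begin{align*}
\sum_i(\mu_i-\mu_i^{-1})\Bigl(\frac{\Delta s_i}{s_i}+\frac{\Delta y_i}{y_i}\Bigr)
\le{}&\sum_i\bar\mu_ig_i(a_i+b_i)\\
&+C\gamma\sum_i(\bar\mu_i+\bar\mu_i^{-1})(|a_i|+|b_i|).
\end{align*}
The first sum on the right equals $-\lambda G$. By Cauchy--Schwarz, the second is at most $(G'\cdot2\lambda^2G)^{1/2}\le3\lambda G$. For small $\gamma$ the derivative is thus at most $-\lambda G/2$, and (III) follows.
\end{proof}

An \textbf{epoch} is a run of $2^H$ steps. By (III), $\Psi$ never increases, and each epoch either ends with $\Psi\le20L$ or lowers $\Psi$ by at least $\gamma L/2$. Hence $\lceil40/\gamma\rceil$ epochs suffice for Lemma \ref{lem:recenter}. It remains to carry out an epoch in $C\Omega$ operations while maintaining \eqref{close}.

\section{Tags and Records}

We cannot afford to write out the steps, so we encode them.

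A \textbf{tag} at a node $u$ is a pair $(p,\lambda)$, where $p$ is an increment of the inherited unknowns and $\lambda\in\R$. It denotes a displacement on $I_u$, as follows. The inherited unknowns are changed by $p$. The own unknowns of the nodes at or below $u$ are changed so as to minimize $\sum_{i\in I_u}\bar\mu_i(a_i+\lambda g_i)^2$. Finally, $b_i=-a_i-\lambda g_i$.

The minimizing unknowns need not be unique, but the displacement is. It is linear in $(p,\lambda)$, and it involves $\bar s,\bar y$ only on $I_u$. The step \eqref{step} is denoted by a single tag at the root.

At each node $u$ we store
\begin{itemize}
\item the above minimum, a nonnegative quadratic form in $(p,\lambda)$;
\item a linear map from $(p,\lambda)$ to a minimizing increment of the own unknowns of $u$;
\item the energy $\mathcal E_u$, a quadratic form in $(p,\lambda)$;
\item the numbers $\min_{I_u}\bar\mu_i$ and $\sum_{I_u}\bar\mu_ig_i^2$.
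\end{itemize}
These data are computed in $Cw_u^3$ operations, directly at a leaf and from the data of the children otherwise. Indeed, we add the children's minima and minimize over the own unknowns of $u$. This is a consistent linear system, which we solve by Gaussian elimination. We then substitute the solution into the children's energies.

The stored data give us $G$ and the squared size of any tag. They also let us \textbf{push} a tag at a non-leaf node $u$, that is, replace it by two tags at the children that together denote the same displacement. A push, including the computation of the two new sizes, costs at most $Cw_u^3$.

A \textbf{record} is a subtree containing the root, in which each node has both of its children or neither, with a tag at each terminal node. It denotes a displacement of all $L$ coordinates. The state is stored implicitly in the form
\begin{equation}\label{implicit}
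(s,y)=(\bar s,\bar y)+\text{the sum of the current records}.
\end{equation}
We use two operations.

\emph{Adding two records.} Push tags in each record until both are carried by the union of the two subtrees. Then add the tags. The cost is at most $C+C\sum w_u^3$, summed over the nonterminal nodes of the union.

\emph{Refreshing a set of leaves.} In every record, push tags down the paths to these leaves. Add the displacements denoted by the tags at these leaves to $(\bar s,\bar y)$, and set those tags to zero. Then recompute the stored data along the paths. No other tag has a refreshed leaf below it, so the other tags keep their meaning, and \eqref{implicit} is preserved. The cost per record is at most $C\sum w_u^3$, summed over the union of the paths.

\section{Carrying Out an Epoch}

Each record will have a rank $q\in\{0,\dots,H\}$. Put
\[
\gamma_q=\frac{\gamma}{(H-q+1)^2},\qquad h_q=2^{3q/2}(H-q+1)^3 .
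\]
At the start there are no records, $(\bar s,\bar y)=(s,y)$, and we compute the data at all nodes. For $j=1,\dots,2^H$ we do the following.
\begin{enumerate}
\item Create a record of rank $0$, consisting of the root tag that denotes the step \eqref{step}.
\item While two records have the same rank, replace them by their sum, whose rank is greater by one.
\item Let $q$ be the rank of the newest record; thus $2^q$ is the largest power of two dividing $j$. In this record, push tags of size greater than $\gamma_q$ for as long as possible. Then refresh the leaves at which it has a tag of size greater than $\gamma_q$.
\end{enumerate}
At the end only one record is left. We refresh all the leaves, at cost $C\Omega$, and the state is explicit again.

\medskip
\emph{Correctness.} After instruction 3, the newest record satisfies $|a_i|,|b_i|\le\gamma_q$ for all $i$. Later refreshes preserve this, because they set to zero the coordinates at which $\bar s,\bar y$ change. Between steps, the records have distinct ranks. Since $\sum_q\gamma_q<2\gamma$, condition \eqref{close} holds before every step.

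\begin{lemma}\label{lem:active}
Call a node active at time $j$ if, during instruction 3, it carries a tag of the newest record of size greater than $\gamma_q$. The paths to the active nodes form a set $U_j$ that is a union of at most $h_q$ paths.
\end{lemma}

\begin{proof}
The newest record arose from the last $2^q$ steps. We claim that a tag of this record at a node $u$ denotes the sum of the restrictions to $I_u$ of some of those steps, all of them taken while $\bar s,\bar y$ had their present values on $I_u$.

The corresponding statement is true for a record when it is created. Pushing and adding preserve it. So does refreshing, which leaves a zero tag at each refreshed leaf and no tag above it. This proves the claim.

Hence the size of the tag at $u$ is at most the sum of the sizes $|\Delta|_u$ of the last $2^q$ steps, each measured when that step was taken. The active nodes with no active node below them form an antichain $\A$. Minkowski's inequality in $\ell^{3/2}(\A)$ and Lemma \ref{lem:step}(I) give
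\[
\gamma_q(\#\A)^{2/3}\le2^q\gamma .
\]
That is, $\#\A\le h_q$.
\end{proof}

\emph{Work.} Instruction 3 is executed with rank $q$ at most $2^{H-q}$ times. At such a time there are at most $H-q+1$ records, and all pushes and refreshes take place in $U_j$. By \eqref{cost} and Lemma \ref{lem:active}, it costs at most $C(H-q+1)\,\Omega\,(h_q/R)^{3/4}$.

A record of rank $q\ge1$ is formed by addition $2^{H-q}$ times. When this happens at time $j$, its nonterminal nodes lie in the sets $U_{j'}$ with $j-2^q<j'<j$. For $1\le i\le q$, exactly $2^{i-1}$ of these times $j'$ have rank $q-i$. So the nonterminal nodes lie on at most
\[
\sum_{i=1}^q2^{i-1}h_{q-i}\le h_q\sum_{i\ge1}2^{-i/2}(i+1)^3\le Ch_q
\]
paths, and the addition costs at most $C\Omega(h_q/R)^{3/4}$.

By \eqref{H}, we have $h_{H-i}/R\le C2^{-3i/2}(i+1)^3$. The total cost of the epoch is therefore at most
\begin{multline*}
C\Omega+C\Omega\sum_{i=0}^H2^i(i+1)\bigl(2^{-3i/2}(i+1)^3\bigr)^{3/4}\\
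\le C\Omega\sum_{i\ge0}2^{-i/8}(i+1)^{13/4}\le C\Omega .
\end{multline*}
The proof of Lemma \ref{lem:recenter} is complete.\qed

\section{Completing the Proof}

One elimination pass through the tree, as above, solves any weighted least squares problem for the residuals or for the coordinates of $s$, in $C\Omega$ operations. We begin by minimizing $\sum r_i^2$. Let $t_0$ be twice the resulting value of $\max|r_i|$. Then $t_0\le2\sqrt R\,\rho_*$. If $t_0=0$, we are done.

Otherwise take $t=t_0$, $\beta=1/t_0$ and $y=\beta\mathbf1$. This is a state with $\frac12\le\mu_i\le\frac32$, so $\Psi\le20L$. Now repeat the following $\lceil\log_2(40R/\eta)\rceil$ times: double $y$ and $\beta$, which leaves $\Psi\le40L$, and apply Lemma \ref{lem:recenter}.

Let $(s,y)$ be the final state. Let $s^*\in\mathcal S$ come from an optimal solution, with $t=\rho_*$; its entries are nonnegative. Since $s-s^*\in\V$,
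\[
\beta L(t-\rho_*)=\beta\mathbf1\cdot(s-s^*)=y\cdot(s-s^*)\le y\cdot s\le\Psi\le20L .
\]
As $s$ is positive, $\max|r_i|<t\le\rho_*+20/\beta\le(1+\eta)\rho_*$. A last least squares pass recovers values of the unknowns that produce $s$. Memory can be reused from one epoch to the next, so the storage is at most $C\Omega$. This proves the Main Lemma.\qed

\part{Algorithms}

\section{The Selection Algorithm}

We prove Theorem \ref{thm:main}. Build the tree of Section \ref{sec:tree}. At each leaf $u$, apply Lemma \ref{lem:small} to $S_u$, obtaining $\X_u$ and $Y_u$. Write $K(x)=o_x+B_x\Lambda_x$, with constraint vectors $a_i^x$. Let $B_0,\Lambda_0$ and $a_i^0$ be given by Lemma \ref{lem:ball}. All these descriptors have size $k_1=k+\lceil CD^2/\eps\rceil$. Put
\[
\kappa=2^{k_1},\qquad\sigma=\frac\tau{4\kappa},\qquad\eta=\frac{\sigma\eps\tau}2 .
\]

\textbf{The tree system.} For each portal $p$ we have an unknown $\R^D$-valued polynomial $P_p$ of degree at most $m-1$. A non-leaf node $u$ owns the coefficients of the $P_p$ with $p\in G_u$. Every node $u$ inherits those with $p\in\Pi_u$.

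At a leaf $u$, consider the following linear equations for the coefficients of a function $F_u\in\X_u$ and for auxiliary vectors $z_{u,x}$ and $z_{u,y,\alpha}$:
\begin{align*}
J_pF_u&=P_p&&(p\in\Pi_u),\\
F_u(x)&=o_x+B_xz_{u,x}&&(x\in E_u),\\
\partial^\alpha F_u(y)&=(1+\eps)MB_0z_{u,y,\alpha}&&(y\in Y_u,\ |\alpha|\le m).
\end{align*}
They are solvable for every choice of the $P_p$. Indeed, $E_u$ and $\Pi_u$ are disjoint, Lemma \ref{lem:small}(I) shows that $\X_u$ realizes arbitrary jets on $S_u$, and $B_0$ is onto. Gaussian elimination therefore expresses the general solution as an affine function of the $P_p$ and of free parameters. These parameters are the own unknowns of $u$. The residuals at $u$ are all the expressions
\begin{equation}\label{res}
1+\frac{a_i^x\cdot z_{u,x}-1}{\kappa}\qquad\text{and}\qquad1+\sigma\,a_i^0\cdot z_{u,y,\alpha}.
\end{equation}

\textbf{The algorithm.} Apply the Main Lemma with accuracy $\eta$. Let $\rho$ be the largest absolute value of a residual of the computed solution, and put
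\[
\hat\lambda=\max\{(\rho-1)/\sigma,\ \eps\tau\}.
\]
If $\hat\lambda>1+\eps$, answer No go. Otherwise return the function $F$ given by \eqref{glue} and the number $\hat M=(1+\eps)^4\hat\lambda M$.

\textbf{No go is justified.} Suppose that $F^*$ is a selection with $\|F^*\|\le\lambda M$, where $0<\lambda\le1$. Take $P_p=J_pF^*$, and obtain each $F_u$ from $F^*$ by Lemma \ref{lem:small}(I). We can then solve the equations with $z_{u,x}\in\Lambda_x$ and $z_{u,y,\alpha}\in\lambda\Lambda_0$. The residuals \eqref{res} lie in $[-1/\kappa,1]$ and in $[1-\sigma\kappa,1+\sigma\lambda]$, respectively. So $\rho\le(1+\eta)(1+\sigma\lambda)\le1+\sigma(\lambda+\eps\tau)$, and therefore
\begin{equation}\label{lam}
\hat\lambda\le\lambda+\eps\tau .
\end{equation}
In particular the answer is not No go.

\textbf{Success is justified.} Suppose that $\hat\lambda\le1+\eps$. All residuals are at most $1+\sigma\hat\lambda$. Those of the first kind give $a_i^x\cdot z_{u,x}\le1+2\kappa\sigma=1+\tau/2$. Thus $F_u(x)$ lies in the convex set $K(x)[1+\frac\tau2]$ for $x\in E_u$.

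Those of the second kind give $z_{u,y,\alpha}\in\hat\lambda\Lambda_0$. Hence $|\partial^\alpha F_u|\le(1+\eps)^2\hat\lambda M$ on $Y_u$, and Lemma \ref{lem:small}(II) yields $\|F_u\|\le(1+\eps)^3\hat\lambda M$. By Lemma \ref{lem:glue}, $\|F\|\le\hat M$ and $F(x)\in K(x)[1+\frac\tau2]$ on $E$.

We have $\hat M\le(1+\eps)^5M$. If $M_*<M$, then \eqref{lam} also gives $\hat M\le(1+\eps)^4(M_*+\eps\tau M)$. Running the algorithm with $\eps/10$ in place of $\eps$, we obtain the bounds on $\hat M$ stated in Theorem \ref{thm:main}.

\textbf{Work.} Put $W=C\eps^{-C}(k+D^2)$. A leaf has at most $W$ unknowns, equations and residuals, so setting up the system costs at most $CN\log N+CW^3N$. Moreover $R\le CWN$, and every node has width $w_u\le CW(1+b_u+g_u)$. By Lemma \ref{lem:count}, hypothesis \eqref{cost} holds with
\[
\Omega=CW^3N^{1/4}R^{3/4}\le CW^4N .
\]
Since $\log(2R/\eta)\le CW\log(N/\tau)$, the Main Lemma needs at most $CW^5N\log(N/\tau)$ operations and $CW^4N$ storage.

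To compute the derivatives of $F$ at $x\in E$ from \eqref{glue}, we visit only the nodes with $x\in E_u$. By Lemma \ref{lem:count}, doing this for all $x$ costs at most $C\eps^{-C}DN\log N$. Theorem \ref{thm:main} is proved.\qed

\section{The Exact Selection Algorithm}

We prove Theorem \ref{thm:exact}. For any $v:E\to\R^D$, the function
\begin{equation}\label{bump}
\sum_{x\in E}v(x)\,\theta_{x,\delta/5}
\end{equation}
equals $v$ on $E$. Its summands have disjoint supports, so its norm is at most $A\max|v|$, where $A=C\delta^{-m}\ge1$.

With one linear program per target, compute
\[
M_0=\max_{x\in E}\ \min_{v\in K(x)}\ \max_i|v_i| .
\]
If $M_0=0$, return $F=0$ and $\hat M=0$. Otherwise note that $M_0\le M_*\le ADM_0$, by \eqref{bump}. Put $M=2ADM_0$, and intersect each target with $[-M,M]^D$. This does not change $M_*$. Compute centered descriptors for the new targets by Lemma \ref{lem:center}.

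Apply Theorem \ref{thm:main} with this $M$, with $\eps/3$ in place of $\eps$, and with $\tau=\eps/(6A^2D^2)$. Since $M_*<M$, the outcome is Success. We obtain $F_1$ and $\hat M_1$ with
\[
\|F_1\|\le\hat M_1\le(1+\eps/3)M_*+\tau M .
\]
The point $f(x)=o_x+(F_1(x)-o_x)/(1+\frac\tau2)$ belongs to $K(x)$, and $|f(x)-F_1(x)|\le\tau DM$. Add to $F_1$ the function \eqref{bump} with $v=f-F_1$. The result is a selection of norm at most $\hat M=\hat M_1+A\tau DM$. Since
\[
\tau M\le A\tau DM=\eps M_0/3\le\eps M_*/3,
\]
we have $\hat M\le(1+\eps)M_*$. The bound on the work follows from $\log(N/\tau)\le C\log(N/\delta)+C\log(D/\eps)$.\qed

\section{Targets Given by an Oracle}

We prove Theorem \ref{thm:oracle} by running Blackwell's averaging procedure \cite{Bl} at all points of $E$ simultaneously. We describe it at one point $x$ and omit the subscript.

After $j$ rounds we have points $z_1,\dots,z_j$ with average $\bar z_j$; we set $\bar z_0=0$. The oracle gives the point $\pi_j\in\Lambda$ nearest to $\bar z_j$. Let
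\[
\Lambda^j=\{z:\ \text{every coordinate of $z$ is in }[-\kappa,\kappa],\ \ (z-\pi_j)\cdot(\bar z_j-\pi_j)\le0\}.
\]
This polytope contains $\Lambda$, hence the unit ball. Its nontrivial inequalities can therefore be written as $a\cdot z\le1$ with $|a|\le1$. This gives a centered descriptor of size $C(D+\log\kappa)$ for $o+B\Lambda^j$.

Apply Theorem \ref{thm:main} to these targets, with $\tau/4$ in place of $\tau$. They contain the original targets, so an answer No go settles the original problem. Otherwise we obtain $F_{j+1}$ of norm at most $(1+\eps)M$, with
\[
F_{j+1}(x)=o+(1+\tau/8)Bz_{j+1},\qquad z_{j+1}\in\Lambda^j .
\]
Let $e_j=|\bar z_j-\pi_j|$. The last inequality in the definition of $\Lambda^j$ gives
\[
(j+1)^2e_{j+1}^2\le|j(\bar z_j-\pi_j)+(z_{j+1}-\pi_j)|^2\le j^2e_j^2+4\kappa^2D .
\]
Hence $e_j^2\le4\kappa^2D/j$. For $j=\lceil256\kappa^2D/\tau^2\rceil$ we get $e_j\le\tau/8$, so $\bar z_j\in(1+\tau/8)\Lambda$. The average $F$ of $F_1,\dots,F_j$ has norm at most $(1+\eps)M$, and
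\[
F(x)\in o+(1+\tau/8)^2B\Lambda\subset(1+\tau)\blacklozenge K(x).
\]
We have used Theorem \ref{thm:main} $j$ times, which gives the stated bound on the work.\qed

\section{Remarks on Queries and on Optimality}\label{sec:remarks}

\textbf{Queries.} Formula \eqref{glue} evaluates $F$ and its derivatives at any $x\in\R^n$. We descend to both children of a node only if $x$ lies in its shell. We claim no logarithmic worst-case bound for this. A logarithmic bound in expectation is obtained as follows.

In Lemma \ref{lem:shell}, at least half of the $T$ candidate shells have weight at most $4/T$. Choose one of these uniformly at random, by rejection sampling. This changes only the constants, with the work of that lemma now counted in expectation. A fixed point $x$ lies in the chosen shell with probability at most $2/T$. Since sizes decrease geometrically, the estimate \eqref{pathsum} shows that we visit on average at most $C\log N$ nodes and $C$ leaves. So a query chosen independently of the shells costs $CD(\log N+\eps^{-C})$ operations in expectation.

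\textbf{The order $N\log N$.} Our algorithms unfold into algebraic computation trees. In that model, $N\log N$ cannot be improved, even for $D=1$ and $\eps=\tau=\frac12$.

Put the points $x_1,\dots,x_N$ on a coordinate axis, and let $K(x_i)=\{i/N\}$. By \eqref{bump}, there is a constant $M$ for which the outcome must be Success whenever the positions are a permutation of $1,\dots,N$. If the positions are distinct and two of them are closer than $1/(2MN)$, the outcome must be No go. Every continuous path between two different permutations passes through such a configuration.

The set of positions in $\R^N$ that lead to Success thus has at least $N!$ connected components. By Ben-Or's theorem \cite{BO}, a tree that recognizes a subset of $\R^N$ with $q$ components has depth at least $c\log q-CN$, for absolute constants $c,C>0$. With $q=N!$, this is of order $N\log N$.

\begin{thebibliography}{99}
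\bibitem{Ar} S. Arora, Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems, J. ACM 45 (1998).
\bibitem{BO} M. Ben-Or, Lower bounds for algebraic computation trees, Proc. 15th STOC (1983).
\bibitem{Bl} D. Blackwell, An analog of the minimax theorem for vector payoffs, Pacific J. Math. 6 (1956).
\bibitem{BFPRT} M. Blum, R. Floyd, V. Pratt, R. Rivest, R. Tarjan, Time bounds for selection, J. Comput. System Sci. 7 (1973).
\bibitem{DLY} S. Dong, Y. T. Lee, G. Ye, A nearly-linear time algorithm for linear programs with small treewidth: a multiscale representation of robust central path, arXiv:2011.05365.
\bibitem{F1} C. Fefferman, The $C^m$ norm of a function with prescribed jets II, Rev. Mat. Iberoam. 25 (2009), 275--421.
\bibitem{F2} C. Fefferman, Interpolation by linear programming I, Discrete Contin. Dyn. Syst. 30 (2011), 477--492.
\bibitem{F3} C. Fefferman, Nearly optimal interpolation of data in $C^2(\R^2)$, Part I, Rev. Mat. Iberoam. 28 (2012), 415--533.
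\bibitem{FG} C. Fefferman, B. Guill\'en Pegueroles, Efficient algorithms for approximate smooth selection, arXiv:1905.04156.
\bibitem{FIL} C. Fefferman, A. Israel, G. K. Luli, Finiteness principles for smooth selection, Geom. Funct. Anal. 26 (2016).
\bibitem{FJL} C. Fefferman, F. Jiang, G. K. Luli, $C^2$ interpolation with range restriction, Rev. Mat. Iberoam. 39 (2023), 649--710.
\bibitem{FK} C. Fefferman, B. Klartag, Fitting a $C^m$-smooth function to data I, Ann. of Math. 169 (2009); II, Rev. Mat. Iberoam. 25 (2009), 49--273.
\bibitem{FK3} C. Fefferman, B. Klartag, An example related to Whitney extension with almost minimal $C^m$ norm, Rev. Mat. Iberoam. 25 (2009).
\bibitem{FS} C. Fefferman, P. Shvartsman, Sharp finiteness principles for Lipschitz selections, Geom. Funct. Anal. 28 (2018).
\bibitem{HM} S. Har-Peled, M. Mendel, Fast construction of nets in low-dimensional metrics and their applications, SIAM J. Comput. 35 (2006).
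\bibitem{JL} F. Jiang, G. K. Luli, Algorithms for nonnegative $C^2(\R^2)$ interpolation, arXiv:2102.05777.
\bibitem{Ka} N. Karmarkar, A new polynomial-time algorithm for linear programming, Combinatorica 4 (1984).
\bibitem{LV} Y. T. Lee, S. Vempala, Tutorial on the robust interior point method, arXiv preprint (2021).
\bibitem{LRT} R. Lipton, D. Rose, R. Tarjan, Generalized nested dissection, SIAM J. Numer. Anal. 16 (1979).
\bibitem{PRT} J. Peng, C. Roos, T. Terlaky, Self-regular functions and new search directions for linear and semidefinite optimization, Math. Program. 93 (2002).
\bibitem{Sh} P. Shvartsman, Efficient algorithms for Lipschitz selections of set-valued mappings in $\R^2$: long version, arXiv:2503.19094.
\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934).
\end{thebibliography}

\end{document}
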